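# Tableau complexes are convex: an elementary proof of the Knutson–Miller–Yong theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knutson, Miller and Yong proved that poset tableau complexes are vertex-decomposable balls or spheres, whose interior faces are the semistandard set-valued tableaux. We give a short, self-contained proof that uses no piecewise-linear topology. One linear map sends the cone over the complex bijectively onto a convex cone, and this gives the homeomorphism type and the interior faces together. As a by-product, these spheres, and the boundaries of these balls, are polytopal.

## 1. Introduction

Let $X$ and $Y$ be finite posets, and put $n=|X|$. Fix a chain $Y_x\subseteq Y$ for each $x\in X$, and a set $\Psi$ of pairs $(x,z)$ with $x<z$ in $X$.

A *tableau* is any map $f:X\to Y$. We identify it with its set of pairs $f_x=(x,f(x))$, and we say that a pair $(x,y)$ lies *over* $x$. Let $T$ be the set of tableaux $f$ such that

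- $f(x)\in Y_x$ for all $x$, and
- $f(x)\le f(z)$ whenever $x<z$, with strict inequality if $(x,z)\in\Psi$.

We assume $T\ne\varnothing$, since otherwise the complex below has no faces. Let $U$ be the union of the members of $T$, and fix $E$ with $U\subseteq E\subseteq X\times Y$. The *tableau complex* is

$$\Delta=\Delta(E,T)=\{\sigma\subseteq E:\ \sigma\cap f=\varnothing\text{ for some }f\in T\}.$$

Its facets are the sets $E\setminus f$ with $f\in T$. It is therefore pure of dimension $d-1$, where $d=|E|-n$.

A *set-valued tableau* is a subset $F\subseteq E$ with at least one pair over each $x$. Call it *semistandard* if every tableau contained in it belongs to $T$. As in [KMY], the face $\sigma$ is labelled by the set-valued tableau $E\setminus\sigma$.

The following is the main theorem of [KMY] in its most general form (Theorem 2.8 together with Proposition 2.2 there).

**Theorem 1 (Knutson–Miller–Yong).**

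1. *$\Delta$ is homeomorphic to a ball or a sphere.*
2. *$\Delta$ is vertex-decomposable, and hence shellable.*
3. *A face is interior if and only if its label is semistandard.*

As usual, $\{\varnothing\}$ is the $(-1)$-sphere, and the empty face is interior in a sphere but not in a ball.

### Previous proofs

The proof in [KMY] first establishes (2). It deduces (1) from the theorem of Danaraj and Klee [DK] that a shellable complex with at most two facets on each ridge is a ball or a sphere. That theorem rests on the gluing theory of piecewise-linear (PL) balls. Part (3) then takes a separate induction on codimension.

Later work on overlapping classes of complexes obtains the topology in the same way.

- Murai [M], D'Alì–Fløystad–Nematbakhsh [DFN] and Lu–Wang [LW] prove shellability and then apply the same criterion. The last of these covers the case where $Y$ is a chain and $\Psi=\varnothing$, and it also allows order ideals of $T$.
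- Fløystad–Gabrielsen–Mafi [FGM] show that every proper, full-dimensional Cohen–Macaulay subcomplex of a join of boundaries of simplices is a ball. They use constructibility in place of shellability.

I know of no earlier proof of (1) that avoids PL gluing.

### What is new

Inequalities between vectors are coordinatewise, and $w>0$ means that every coordinate is positive. The cone over $\Delta$ is

$$C=\{w\in\mathbb R^E_{\ge0}:\ w\text{ vanishes on some }f\in T\}.$$

The geometric realization $|\Delta|$ is the slice $\sum_e w_e=1$ of $C$. A point of $|\Delta|$ lies in the relative interior of the face labelled by its zero set.

**Theorem 2.** *There is a linear surjection $\pi:\mathbb R^E\to\mathbb R^d$ that maps $C$ bijectively onto the convex cone $K=\pi(\mathbb R^E_{\ge0})$. For $w\in C$, the point $\pi(w)$ is interior to $K$ if and only if the zero set of $w$ is semistandard.*

To my knowledge Theorem 2 is new. It gives (1) and (3) together, with no shelling, induction or gluing, and with no separate study of the boundary. Its proof uses two lemmas. The only outside facts needed are compactness and the fact that a finitely generated cone is a finite intersection of closed half-spaces.

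For (2) we use the same vertex as [KMY], up to reversing the orders. Inducting on $|T|$ removes their cases for cone and phantom vertices, as well as their preliminary results on stars, links and purity of deletions.

Sections 2–4 contain the whole proof of Theorem 1. They replace statements 2.1–2.8 of [KMY] and the PL topology beneath them. Section 5 records a by-product.

The arguments for Lemma 4 and for bijectivity are classical for Leontief substitution systems and shortest path problems [V, CV, BT], and we give them in full. Provan and Billera [PB2] studied the simplicial complexes dual to Leontief systems. The new ingredient is Lemma 3, which encodes the tableau conditions in such a system.

## 2. Semistandardness as linear feasibility

**Lemma 3.** *There is a linear map $L=(L_e)_{e\in E}:\mathbb R^X\to\mathbb R^E$ with the following properties.*

*(a) If $e$ lies over $x$ and $z\neq x$, then the coefficient of $v_z$ in $L_e(v)$ is at most $0$.*

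*(b) A set-valued tableau $F$ is semistandard if and only if some $v\ge0$ has $Lv>0$ on $F$.*

*Proof.* List the elements of $U$ so that pairs over $z$ precede pairs over $x$ whenever $x<z$, and the pairs over each $x$ appear in the increasing order of $Y_x$. Going along the list, choose weights $c(e)\ge1$ such that

$$c(e)>n^2c(a)c(b)\qquad\text{whenever $a$ and $b$ precede $e$.}\tag{$*$}$$

For $e\in U$ lying over $x$, put

$$m(e,z)=\max\{c(g_z):\ g\in T,\ e\in g\},\qquad L_e(v)=\frac{n\,v_x}{c(e)}-\sum_{z\ne x}\frac{v_z}{m(e,z)}.$$

For $e\in E\setminus U$, put $L_e=0$. Property (a) is clear.

Suppose $F$ is semistandard, so that $F\subseteq U$. Let $v_z$ be the largest weight of a pair of $F$ over $z$. Take $e\in F$ over $x$; then $v_x\ge c(e)$. For $z\ne x$, the pair $e$ and the heaviest pair of $F$ over $z$ lie in a common tableau inside $F$. That tableau belongs to $T$, so $v_z\le m(e,z)$. Hence $L_e(v)\ge n-(n-1)>0$.

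Conversely, suppose $v\ge0$ and $Lv>0$ on $F$, and let $f\subseteq F$ be a tableau. Then $f\subseteq U$, so $f(x)\in Y_x$ for all $x$. Fix $x<z$. Positivity at $f_x$ and at $f_z$ gives

$$\frac{n\,v_x}{c(f_x)}>\frac{v_z}{m(f_x,z)},\qquad \frac{n\,v_z}{c(f_z)}>\frac{v_x}{m(f_z,x)}.$$

In particular $v_x,v_z>0$. Multiplying these inequalities and using $c(f_z)\ge1$, we get

$$c(f_x)<n^2\,m(f_x,z)\,m(f_z,x).$$

Here $m(f_x,z)$ is the weight of a pair over $z$, and that pair precedes $f_x$. Also $m(f_z,x)=c(g_x)$ for some $g\in T$ with $g(z)=f(z)$. By $(*)$, the pair $g_x$ cannot also precede $f_x$. Therefore

$$f(x)\le g(x)\le g(z)=f(z),$$

and $g(x)<g(z)$ if $(x,z)\in\Psi$. Thus $f\in T$. ∎

*Example.* Let $X=\{x<z\}$, $Y=Y_x=Y_z=\{1<2\}$ and $\Psi=\varnothing$. For $v>0$, each inequality $L_e(v)>0$ is a bound on the ratio $r=v_x/v_z$.

| $e$ | $(z,1)$ | $(z,2)$ | $(x,1)$ | $(x,2)$ |
|---|---|---|---|---|
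| $c(e)$ | $1$ | $10$ | $10^3$ | $10^7$ |
| $L_e(v)>0$ | $r<2000$ | $r<2\cdot10^6$ | $r>50$ | $r>5\cdot10^5$ |

The only conflict is between $(x,2)$ and $(z,1)$, as it should be.

**Lemma 4.** *If $f\in T$ and $Lv\ge0$ on $f$, then $v\ge0$.*

*Proof.* By (a), a vector $u\ge0$ with $Lu>0$ on $f$ has no zero coordinate. By (b), such a vector $u$ exists. If $v$ had a negative coordinate, the least $t>0$ with $v+tu\ge0$ would make $v+tu$ another such vector, but with a zero coordinate. ∎

## 3. The ball and its interior

*Proof of Theorem 2.* If $Lv=0$, then Lemma 4 applied to $\pm v$ gives $v=0$. So $L$ is injective, and we let

$$\pi:\mathbb R^E\longrightarrow\mathbb R^E/L(\mathbb R^X)\cong\mathbb R^d$$

be the quotient map.

**Injectivity on $C$.** Let $w,w'\in C$ with $w'-w=Lv$. Since $w$ vanishes on some $f\in T$, we have $Lv\ge0$ on $f$. Lemma 4 gives $v\ge0$. By symmetry $v\le0$, so $w=w'$.

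**Surjectivity onto $K$.** The set $\pi(C)\subseteq K$ is a finite union of finitely generated cones, so it is closed. It therefore suffices to show that $\pi(w)\in\pi(C)$ for every $w>0$.

The closed set $P=\{v\ge0: Lv\le w\}$ contains $0$. It is also bounded: by (b) and scaling, some $u$ has $Lu\ge w$ on a member of $T$, and then Lemma 4 gives $v\le u$ for all $v\in P$.

Choose $v\in P$ maximizing $\sum_x v_x$. Over each $x$ there is a pair $e\in E$ with $L_e(v)=w_e$, since otherwise (a) would allow us to increase $v_x$ slightly. Choosing one such pair over each $x$ gives a tableau $f$ on which $Lv=w>0$. By (b), $f\in T$. So $w-Lv$ lies in $C$, and it has the same image as $w$.

**Interior points.** The interior of $K$ is $\pi(\mathbb R^E_{>0})$. Indeed, that set is open, and every interior point lies in $K+\varepsilon\,\pi(1,\dots,1)$ for some $\varepsilon>0$.

Let $w\in C$ have zero set $F$. Then $\pi(w)$ is interior if and only if $w+Lv>0$ for some $v$. Since $v$ can be scaled down, this holds if and only if $Lv>0$ on $F$ for some $v$. Any such $v$ is nonnegative by Lemma 4, because $F$ contains a member of $T$. By (b), the condition says exactly that $F$ is semistandard. ∎

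*Proof of Theorem 1, parts (1) and (3).* By Theorem 2, the map $w\mapsto\pi(w)/\|\pi(w)\|$ is a continuous bijection from the compact space $|\Delta|$ onto $K\cap S^{d-1}$. It is therefore a homeomorphism.

If $K=\mathbb R^d$, the image is the whole sphere. Otherwise, choose orthonormal coordinates in which $(0,\dots,0,1)$ is interior to $K$. Then $K=\{(q,t):t\ge h(q)\}$, where $h$ is a maximum of finitely many linear forms. The homeomorphism $(q,t)\mapsto(q,t-h(q))$ sends rays to rays and $K$ to a half-space. So $K\cap S^{d-1}$ is homeomorphic to a closed hemisphere, with boundary $\partial K\cap S^{d-1}$.

This proves (1), and (3) is now the last sentence of Theorem 2. The empty face is the case $w=0$. ∎

## 4. Vertex decomposition

For a vertex $e$ of $\Delta$, put

$$\operatorname{del}(e)=\{\sigma\in\Delta:e\notin\sigma\},\qquad \operatorname{link}(e)=\{\sigma\in\operatorname{del}(e):\sigma\cup\{e\}\in\Delta\}.$$

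A pure complex is *vertex-decomposable* [PB1] if it is a simplex (possibly $\{\varnothing\}$), or if it has a vertex whose deletion and link are both vertex-decomposable.

*Proof of Theorem 1, part (2).* Induct on $|T|$. If $|T|=1$, then $\Delta$ is a simplex. Otherwise, let $x$ be minimal among the elements of $X$ at which the members of $T$ do not all agree. Choose $g\in T$ with $g(x)$ least, and put $e=g_x$.

For $f\in T$, let $f'$ be obtained from $f$ by changing its value at $x$ to $g(x)$. Then $f'\in T$. The conditions between $x$ and any $z>x$ hold because $f'(x)\le f(x)$. Those between $x$ and any $z<x$ hold because $f'$ agrees with $g$ at both $x$ and $z$.

Replacing $Y_x$ by $\{g(x)\}$ and by $Y_x\setminus\{g(x)\}$ splits $T$ into two nonempty sets of the same kind, $T_1=\{f\in T:e\in f\}$ and $T_0=T\setminus T_1$. In particular $e$ is a vertex, and

$$\operatorname{link}(e)=\Delta(E\setminus\{e\},T_0),\qquad \operatorname{del}(e)=\Delta(E,T_1).$$

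The first equality is the definition. The second holds because a set disjoint from $f\cup\{e\}$ is disjoint from $f'\in T_1$. Both complexes are vertex-decomposable by induction, and hence so is $\Delta$.

As in [PB1], the same induction gives a shelling: take a shelling of the deletion, followed by the cone with apex $e$ over a shelling of the link. ∎

This completes the proof of Theorem 1.

## 5. A by-product: polytopality

**Corollary 5.** *If $\Delta$ is a sphere, it is the boundary complex of a simplicial polytope. If $\Delta$ is a ball, it is the deletion of one vertex from such a boundary complex, and $\partial\Delta$ is itself the boundary complex of a simplicial polytope.*

*Proof.* Let $Q=\{p\in\mathbb R^E_{\ge0}:L^{\mathsf T}p=\mathbf 1\}$. By (a), the support of every point of $Q$ contains a tableau. A vertex of $Q$ has at most $n$ nonzero coordinates, so its support is a tableau. Thus all vertices are nondegenerate.

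For $f\in T$, Lemma 4 says that the square submatrix of $L$ with rows in $f$ is invertible, with nonnegative inverse. So $Q$ has a vertex $p^f$ with support $f$.

Conversely, let $p$ be a vertex, and let $w$ be the indicator vector of its zero set. By Theorem 2, some $w'=w-Lv$ is nonnegative and vanishes on some $f\in T$. As linear functionals on $Q$, the vectors $w$ and $w'$ differ by the constant $\sum_x v_x$. Since $p^f$ minimizes $w'$, it also minimizes $w$. Hence $w\cdot p^f=w\cdot p=0$, which forces $p$ to have support $f$.

So $Q$ is a simple $d$-dimensional polyhedron whose dual complex is $\Delta$. If $Q$ is bounded, then $\Delta$ is the boundary complex of its polar. If not, cut $Q$ by an inequality $\sum_e p_e\le R$ that holds strictly at every vertex. The result is a simple polytope with one new facet. Its polar has one new vertex, whose deletion is $\Delta$ and whose link is $\partial\Delta$. This link is the boundary complex of the vertex figure. ∎

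The corollary does not extend from $T$ to arbitrary order ideals of $T$, as considered in [DFN, LW]. The boundaries of those balls include all Bier spheres, most of which are not polytopal [BPSZ].
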